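\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\PA}{P}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\vI}{\mathbf I}
\newcommand{\D}{\mathcal D}
\newcommand{\bD}{\overline{\mathcal D}}
\newcommand{\A}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ti}{\tilde}

\title{Abelian subgroups of $\Out(F_n)$\\ without passing to finite index}
\author{Claude}
\date{Autonomous unpublished manuscript}

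\begin{document}
\maketitle

\begin{abstract}
Feighn and Handel proved that every abelian subgroup of $\Out(F_n)$ is virtually contained in a disintegration subgroup. We extend disintegration so that the containment is exact: the abelian subgroups of $\Out(F_n)$ are precisely the subgroups of certain groups glued from virtually cyclic pieces. For rotationless subgroups it suffices to allow rational exponents in the original construction, and the resulting group is canonical and computable. Some extension is necessary, since the index in the original theorem is unbounded already for $n=4$.
\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to describe the abelian subgroups of $\Out(F_n)$ exactly, and not only up to finite index. We start from the work of Feighn and Handel \cite{FH09}. A rotationless $\phi\in\Out(F_n)$ is represented by a completely split relative train track map, or CT, $f:G\to G$. The non-fixed edges of $G$ are partitioned into almost invariant subgraphs $X_1,\dots,X_M$. Each $\va\in\Z^M$ that satisfies certain linear relations determines an element $\phi_\va$ that acts on $X_s$ as $f^{a_s}$ does, and these elements form the disintegration subgroup $\D(f)$. The main theorem of \cite{FH09} says that every abelian subgroup $A$ contains an element $\phi$ for which $A\cap\D(f)$ has finite index in $A$.

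One would like this index to be one, or at least bounded in terms of $n$. Neither is possible, even if $\phi$ may be chosen outside $A$.

\medskip
\noindent{\bf Proposition~\ref{unbounded}.} {\em For each $c\ge2$ there is an abelian subgroup $A$ of $\Out(F_4)$ such that $[A:A\cap\D(g)]\ge c/2$ for every CT $g$ that represents a rotationless element of $\Out(F_4)$.}
\medskip

Our first theorem removes the index by enlarging the construction. We replace the subgraphs $X_s$ by groupoids of paths, and we replace the iterates of $f$ on each groupoid by an abelian group of automorphisms that contains them with finite index. We call such a choice a {\em local system} $\cS$. Local automorphisms that satisfy a finite list of explicit equations can be glued, and the results form an abelian subgroup $\D(f,\cS)$ of $\Out(F_n)$.

\medskip
\noindent{\bf Theorem~\ref{exact}.} {\em A subgroup $A$ of $\Out(F_n)$ is abelian if and only if it is contained in some $\D(f,\cS)$. If $A$ is abelian then $f$ can be taken to be any CT for a suitable element of $A$.}
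\medskip

No hypothesis is made on $A$, which may have torsion. For rotationless subgroups there is a canonical local system, and the answer is the original construction with fractional exponents.

\medskip
\noindent{\bf Theorem~\ref{saturated}.} {\em Let $f$ be a CT for a rotationless $\phi$. There are positive integers $m_1,\dots,m_M$, computable from $f$, such that $\va\mapsto\phi_\va$ extends to a computable injective homomorphism on the lattice of rational solutions of the disintegration relations with $m_sa_s\in\Z$ for all $s$. Its image $\bD(\phi)$ does not depend on $f$, and it contains every rotationless element that has an iterate in $\D(f)$. In particular, a rotationless abelian subgroup is contained in $\bD(\phi)$ for each of its generic elements $\phi$.}
\medskip

It follows (Corollary~\ref{index}) that every abelian $A$ contains an element $\phi$ with $[A:A\cap\bD(\phi)]\le1458^{n-1}$, and that no bound smaller than $2^n$ is possible.

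The situation for mapping class groups suggests what to expect. There one replaces each pseudo-Anosov piece of a normal form by a primitive root and each twist by a single twist. The pieces have disjoint supports, so the roots can be extracted separately and then recombined. In a graph the $X_s$ are not invariant, and a root of $f$ need not respect the train track structure. Roots also depend on more than twisting numbers and expansion factors.

\begin{ex}
On the rose with edges $A,B,C$, define $f_1$ and $f_2$ by $A\mapsto A$, $B\mapsto BA^2$ and
$$f_1(C)=CB,\qquad f_2(C)=CBBA.$$
In both cases $X_1=\{B,C\}$. The map $f_2$ is the square of $B\mapsto BA$, $C\mapsto CB$, and $m_1=2$. For $f_1$, counting occurrences of $B$ in the image of $C$ shows that $m_1=1$.
\end{ex}

Theorem~\ref{saturated} says that each $m_s$ can be found locally, and that the linear relations are the only obstruction to recombining the local roots.

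The theorem of Feighn and Handel is an input to our proofs, and their principal lifts are used throughout. Two other results are close in spirit. Handel and Mosher \cite{HM} proved that virtually abelian subgroups of $\mathrm{IA}_n(\Z/3)$ are abelian, and Guerch \cite{Gu} proved that roots in $\mathrm{IA}_n(\Z/3)$ are unique. These avoid passing to finite index, but do not say which roots exist. Recently Andrew, Guerch, Horbez and Wade \cite{AGHW} showed that centralizers in $\Out(F_n)$ are of type VF. For fully irreducible $\phi$ the centralizer is virtually cyclic by \cite{BFH97}. In section~\ref{s:roots} we borrow the limit metric of \cite{GJLL} and the Perron--Frobenius argument behind the expansion factor homomorphisms of \cite{BFH00}.

Some things are left open. When $A$ is not rotationless, its local system is not canonical and we do not list the possibilities for it. We do not determine the best base for the exponential bound.

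Section~\ref{s:background} collects the results that we quote. In section~\ref{s:paths} we find the paths that are fixed by any given element of $\D(f)$. This is used in section~\ref{s:local} to prove Theorem~\ref{exact}. In section~\ref{s:roots} we show that the local roots form a computable cyclic group, and in section~\ref{s:saturated} we deduce Theorem~\ref{saturated}. Section~\ref{s:index} contains the two results about indices.

\section{Background}\label{s:background}

We assume that $n\ge2$ and that the reader is familiar with relative train track maps. Numbered references to \cite{FH09} are to its arXiv version.

\paragraph{Paths and groupoids}
Finite paths have endpoints at vertices, and $f\sigma$ denotes the tightened image of $\sigma$. For a set $W$ of vertices of a marked graph $G$, the groupoid $\pi_1(G,W)$ has object set $W$, and its morphisms are the paths with endpoints in $W$. An automorphism of $\pi_1(G,W)$ may permute $W$. It determines an element of $\Out(F_n)$.

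By Stallings folding \cite{St}, a finitely generated subgroupoid is carried by a finite graph immersed in $G$, and membership in it is decidable. An automorphism $r$ of the subgroupoid is induced by a homotopy equivalence of that graph, so it has {\em bounded cancellation} \cite{Co}. That is, there is a computable $C$ such that if $\alpha\beta$ is tight then at most $C$ edges of $r\alpha$ cancel against $r\beta$.

\paragraph{Principal automorphisms}
Let $\Fix_N(\hat\Phi)\subset\partial F_n$ be the set of non-repelling fixed points of $\Phi\in\Aut(F_n)$. A representative $\Phi$ of $\phi$ is {\em principal}, written $\Phi\in\PA(\phi)$, if $\Fix_N(\hat\Phi)$ has at least three points, or has two points that are not the ends of an axis or of a generic leaf of an attracting lamination of $\phi$. Put $\PA^\pm(\phi)=\PA(\phi)\cup\PA(\phi^{-1})^{-1}$. As in \cite{FH09}, $\phi$ is {\em rotationless} if $\Fix(\hat\Phi)=\Per(\hat\Phi)$ for all $\Phi\in\PA^\pm(\phi)$, and $\Phi\mapsto\Phi^k$ is a bijection $\PA^\pm(\phi)\to\PA^\pm(\phi^k)$ for all $k\ge1$. The inner automorphism determined by $c\in F_n$ is denoted $i_c$.

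\paragraph{CTs}
A rotationless $\phi$ is represented by a CT $f:G\to G$ with filtration elements $G_j$ and strata $H_j$ \cite[Theorem 4.28]{FH11}. Such a map and its Nielsen paths can be computed \cite{FH18}. Let $V$ be the set of principal vertices and $\ti V$ its preimage in the universal cover $\ti G$. Connecting paths are always understood to be taken; each edge of a zero stratum is one. We use the following facts from \cite[Sections 3 and 4]{FH11} and \cite[Section 5]{BH}.

\begin{description}
\item[(C1)] Principal vertices, and periodic directions at them, are fixed. Endpoints of NEG edges and of indivisible Nielsen paths are principal, and vertices of zero strata are not. The link of a non-principal vertex lies in one EG stratum together with the zero strata that it envelops. If such a vertex is periodic then it has exactly two periodic directions. Each EG stratum has a primitive transition matrix and contains a fixed direction at a principal vertex.

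\item[(C2)] An NEG stratum is a single edge $E$, which is either fixed or satisfies $fE=E\cdot u$ for a closed path $u$ of lower height. If $u$ is a Nielsen path then $E$ is {\em linear} and $u=w^d$ with $w$ root-free. Distinct linear edges with the same axis have the same $w$ and distinct exponents $d$. Periodic Nielsen paths have period one. The indivisible Nielsen paths of NEG height are the paths $Ew^p\bar E$ with $E$ linear. Up to reversal there is at most one of each EG height $j$. It is not $j$-legal and has the form $\alpha\bar\beta$, where each of $\alpha$ and $\beta$ begins and ends in $H_j$ and is an initial segment of an iterate of its first edge.

\item[(C3)] The $f$-image of an edge, of a connecting path, or of a completely split path is completely split. Every path has a completely split iterate. A decomposition into edges of irreducible strata, indivisible Nielsen paths, exceptional paths and maximal connecting paths is a complete splitting if and only if the turns between the pieces are legal. Complete splittings are unique. If $\tau$ is a term then the first direction of $f^k\tau$ is the $Df^k$-image of the first direction of $\tau$.

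\item[(C4)] For $x\in\ti V$ let $\Phi_x$ be the automorphism corresponding to the lift of $f$ that fixes $x$. Then $\PA(\phi)=\{\Phi_x\}$. If an EG edge or a non-fixed non-linear NEG edge $E$ determines a fixed direction at a principal vertex, then the paths $f^kE$ increase to a ray $R_E$, called an {\em eigenray}. The set $\Fix_N(\hat\Phi_x)$ consists of $\partial\Fix(\Phi_x)$ and the ends of the lifts of eigenrays that start at vertices $y$ with $\Phi_y=\Phi_x$. These ends are attractors and are not fixed by any non-trivial element of $F_n$.

\item[(C5)] Suppose that the root-free element $w\in F_n$ represents an axis of $\phi$. The principal automorphisms that fix $w$ consist of a base automorphism and one more for each linear edge $E$ with this axis. They are the $\Phi_x$ for $x$ the terminal and the initial vertex, respectively, of a lift of $E$ that ends on the axis of $w$.
\end{description}

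\paragraph{Disintegration}
We recall \cite[Section 6]{FH09}. If $E_i\ne E_l$ are linear edges with $fE_i=E_iw^{d_i}$ and $fE_l=E_lw^{d_l}$, then the paths $E_iw^p\bar E_l$ are {\em quasi-exceptional}, or QE, and form a {\em family}. The QE-splitting of a completely split path is obtained from the complete splitting by merging consecutive terms that form a QE path.

Two non-fixed strata are related if an edge or connecting path of one is a term in the QE-splitting of the image of an edge or connecting path of the other. The classes $X_1,\dots,X_M$ of the equivalence relation so generated are the {\em almost invariant subgraphs}. A zero stratum lies in the same one as the EG stratum that envelops it. A family {\em occurs in} $X_s$ if one of its members is a term in the QE-splitting of the image of an edge or connecting path of $X_s$.

The {\em weight} of the family $E_iw^*\bar E_l$, with $E_i\subset X_s$ and $E_l\subset X_t$, is the linear form
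$$\chi_{il}(\va)=\frac{a_sd_i-a_td_l}{d_i-d_l}.$$
Let $L\subset\Z^M$ be the lattice defined by the relations $\chi_{il}(\va)=a_q$, one for each family that occurs in some $X_q$. It contains $\vI=(1,\dots,1)$. For non-negative $\va\in L$, the map $f_\va$ agrees with $f^{a_s}$ on the edges of $X_s$ and is the identity on fixed edges. We quote the following from \cite{FH09}.

\begin{description}
\item[(D1)] Each $f_\va$ is a homotopy equivalence that fixes all Nielsen paths, and $f_\va f_\vb$ is homotopic to $f_{\va+\vb}$ rel vertices. The outer automorphisms $\phi_\va$ that they represent define an injective homomorphism $L\to\Out(F_n)$, whose image is $\D(f)$. (Sections 6 and 7.)

\item[(D2)] There is a rotationless abelian group $\A(\phi)$ that is commensurable with $\D(f)$ for every CT $f$ representing $\phi$. For each $\Phi\in\PA^\pm(\phi)$, every $\psi\in\A(\phi)$ has a representative in $\PA^\pm(\psi)$ that fixes $\Fix(\hat\Phi)$ pointwise. Any rotationless $\psi$ with such representatives commutes with $\phi$. (Theorem 7.1, Corollary 5.5, Lemmas 4.9, 5.4 and 5.7.)

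\item[(D3)] The rotationless elements of an abelian group $A$ form a finite index subgroup $A_R$. This subgroup has {\em generic} elements $\phi$, and $A_R\subset\A(\phi)$ for each of them. Hence $A\cap\D(f)$ has finite index in $A$ for every CT $f$ representing such a $\phi$. (Corollary 3.12, Lemmas 4.8 and 5.3, Theorem 7.2.)
\end{description}

\section{The action on paths}\label{s:paths}

Fix a CT $f$ for a rotationless $\phi$ and let $\Pi=\pi_1(G,V)$. By (D1), the lattice $L$ acts on $\Pi$ by automorphisms, which we denote by $f_\vb$ for all $\vb\in L$. Let $\Pi_0$ be the subgroupoid of Nielsen paths. It is finitely generated by (C2).

An {\em atom} is an element of $\Pi$ that is a Nielsen path, a path in one $X_s$, or a QE path. Their weights are $0$, $a_s$ and $\chi_{il}$ respectively. Terms of QE-splittings are given weights in the same way. Every non-zero weight takes the value $1$ at $\vI$. The automorphism $f_\vb$ acts on paths in $X_s$ as $f^{b_s}$, and it adds $(d_i-d_l)\chi_{il}(\vb)$ to the exponent of $E_iw^p\bar E_l$. So $f_\vb$ fixes every atom whose weight vanishes at $\vb$.

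By (C1), the subgraphs $X_s$ and the fixed edges meet only in $V$. By induction on $k$ we have:
\begin{equation}\label{pieces}
\parbox{.82\textwidth}{If $e$ is an edge of $X_s$ then $f^ke$ is a concatenation of edges of $X_s$, Nielsen paths, and QE paths whose families occur in $X_s$.}
\end{equation}
If $e$ lies in an EG stratum $H_j$ then $f^ke$ is $j$-legal, so the Nielsen and QE paths in \eqref{pieces} have height less than $j$.

\begin{lemma}\label{scott}
If $\Xi\subset\Pi$ is a finitely generated subgroupoid and $f\Xi\subset\Xi$ then $f\Xi=\Xi$.
\end{lemma}

\begin{proof}
For the vertex groups this is \cite[Lemma 6.0.6]{BFH00}. The general case follows because $f$ fixes the objects and each non-empty set of morphisms between two objects is a coset of a vertex group.
\end{proof}

The next proposition is the main tool of the paper. No assumption is made on the signs of the coordinates of $\vb$.

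\begin{prop}\label{fixed}
Suppose that $\vb\in L$ and that $\gamma\in\Pi$ is fixed by $f_\vb$. If $\gamma$ is completely split then the weight of every term of its QE-splitting vanishes at $\vb$. In general, if $\gamma\subset G_j$ then $\gamma$ is a product of atoms in $G_j$ whose weights vanish at $\vb$.
\end{prop}

\begin{proof}
We first deduce the second statement from the first. The subgroupoid $\Xi$ generated by these atoms is finitely generated, and $f\Xi\subset\Xi$ by \eqref{pieces} and the definition of $L$. Some iterate $f^k\gamma$ is completely split, and it is fixed by $f_\vb$. Merging its terms at non-principal vertices shows that $f^k\gamma\in\Xi$. Lemma~\ref{scott} then gives $\gamma\in\Xi$.

Now let $\gamma=\tau_1\cdots\tau_m$ be a QE-splitting and let $c_i$ be the value at $\vb$ of the weight of $\tau_i$. We are free to replace $\vb$ by a non-zero multiple. For large $k$ put
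$$x_i=f^k\tau_i,\qquad y_i=f_{\vb+k\vI}\tau_i .$$
These paths are completely split. If $c_i=0$ then $y_i=x_i$, and if $\tau_i$ is an edge or a connecting path then $y_i=f^{k+c_i}\tau_i$.

The turn between $y_i$ and $y_{i+1}$ is legal. Indeed, if $\tau_i$ and $\tau_{i+1}$ meet at a non-principal vertex then they lie in one $X_s$, and the turn is an iterate of the turn between them. If they meet at a principal vertex then by (C1) and (C3) the turn is the same as the one between $x_i$ and $x_{i+1}$. By (C3) we conclude:
\begin{equation}\label{two}
\parbox{.82\textwidth}{$x_1\cdots x_m=y_1\cdots y_m$, and the complete splitting of this path is obtained by concatenating those of the $x_i$, and also by concatenating those of the $y_i$.}
\end{equation}

\smallskip\noindent{\em Non-linear terms.}
Suppose that some term with $c_i\ne0$ is an EG edge or a non-linear NEG edge. Let $H_j$ be the highest stratum that contains such a term. We may assume that the common value $c$ of $c_i$ for the terms in $H_j$ is large and positive. We count the terms in \eqref{two} that are single edges of $H_j$.

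If $\tau_i$ is not an edge of $H_j$ then $x_i$ and $y_i$ contribute equally. This is clear if $c_i=0$. Otherwise $\tau_i$ is a linear edge, a QE path, or has height less than $j$, and neither path contributes. (A connecting path is adjacent to an EG edge of greater height and the same weight.)

If $H_j$ is EG and $\tau_i$ is an edge of $H_j$ then $y_i$ contributes more than $x_i$. This contradicts \eqref{two}.

So $H_j$ is an edge $E$ with $fE=E\cdot u$, and $x_i$ and $y_i$ contribute equally for all $i$. After reversing $\gamma$ if necessary, $\tau_i=E$ for some $i$. By \eqref{two} we have $x_i\cdots x_m=y_i\cdots y_m$, so $\gamma'=\tau_i\cdots\tau_m$ is fixed by $f_\vb$. Let $q\ge k$ be maximal such that $f^k\gamma'$ begins with $f^qE$. Since $f^k\gamma'$ is fixed by $f_\vb$, bounded cancellation shows that it begins with all but a bounded number of the edges of $f^{q+c}E$. The paths $f^qu$ are distinct by (C2), so their lengths tend to infinity. As $c\ge2$, it follows for large $k$ that $f^k\gamma'$ begins with $f^{q+1}E$. This contradicts the choice of $q$.

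\smallskip\noindent{\em Linear terms.}
Every term with $c_i\ne0$ is now a linear edge, in one of its orientations, or a QE path. Suppose that there is such a term and let $\tau_i$ be the first. Then $x_i\cdots x_m=y_i\cdots y_m$. If $\tau_i$ is a QE path or a reversed linear edge then neither of $x_i,y_i$ is an initial segment of the other, because their last edge does not occur in $w$. So $\tau_i$ is a linear edge $E$ with $fE=Ew^d$.

Let $\rho$ be the maximal, possibly trivial, concatenation of Nielsen terms that follows $\tau_i$, and let $\tau_l$ be the next term if there is one. Consider the maximal run of Nielsen terms that follows the initial $E$ in the complete splitting of $x_i\cdots x_m$. Computing it in both ways gives
$$w^{kd}\rho z=w^{(k+c_i)d}\rho z',$$
where $z$ and $z'$ are the initial runs of Nielsen terms in $x_l$ and $y_l$, and are trivial if there is no $\tau_l$. Hence $z\ne z'$. This forces $\tau_l=\bar E'$ for a linear edge $E'$, say with $fE'=E'w'^{d'}$, and the equation becomes $w^{c_id}\rho=\rho\,w'^{c_ld'}$.

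By (C2), $w'=w$ and $\rho$ is a power of $w$. If $E'\ne E$ then $E\rho\bar E'$ is a QE path and should have been a single term. If $E'=E$ then $E\rho\bar E$ is a Nielsen path and does not split after $E$. Both are contradictions.
\end{proof}

We next translate between automorphisms of $\Pi$ and fixed points at infinity. An initial segment of an eigenray $R_E$ is a {\em good prefix} in the following cases. If $E$ is NEG, it is one of the paths $f^kE$. If $E$ lies in an EG stratum $H_j$, it ends at a principal vertex that is an endpoint of an $H_j$-edge of $R_E$. Good prefixes exhaust $R_E$, and $f$ maps good prefixes to good prefixes. By \eqref{pieces}, they are products of Nielsen paths and of atoms that have the same weight on $L$ as $E$.

Suppose that a finitely generated subgroupoid contains the good prefixes of $R_E$. Then $R_E$ defines a point in the boundary of one of its vertex groups. An automorphism $r$ of the subgroupoid that fixes the objects {\em fixes $R_E$} if it fixes this point. In that case bounded cancellation gives a constant $C$ such that:
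\begin{equation}\label{track}
\parbox{.82\textwidth}{For each good prefix $\sigma$, the path $r\sigma$ is an initial segment of $R_E$ followed by at most $C$ edges.}
\end{equation}

Let $\cZ(\phi)$ be the group of those $\psi\in\Out(F_n)$ that have, for each $\Phi\in\PA(\phi)$, a representative that fixes $\Fix_N(\hat\Phi)$ pointwise. This representative is unique, because no non-trivial element of $F_n$ fixes $\Fix_N(\hat\Phi)$ pointwise. For $x\in\ti V$ we denote the one corresponding to $\Phi_x$ by $\Psi_x$.

\begin{lemma}\label{dictionary}
The automorphisms of $\Pi$ that fix all Nielsen paths and all eigenrays form a group that maps isomorphically onto $\cZ(\phi)$. The automorphism corresponding to $\psi$ acts on loops based at $x\in\ti V$ as $\Psi_x$. This group contains every $f_\vb$.
\end{lemma}

\begin{proof}
An automorphism $r$ of $\Pi$ that fixes the objects and determines $\psi$ gives a representative $\Theta_x$ of $\psi$ for each $x\in\ti V$, by acting on loops. We have $\Theta_{gx}=i_g\Theta_xi_g^{-1}$, and $r[x,y]=[x,cy]$ where $\Theta_x=i_c\Theta_y$. Conversely, this formula defines an automorphism from any equivariant family of representatives.

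The automorphism $r$ fixes all Nielsen paths if and only if $\Theta_x$ depends only on $\Phi_x$. In that case $\Theta_x$ is the identity on $\Fix(\Phi_x)$. By (C4), $r$ fixes all Nielsen paths and eigenrays if and only if $\Theta_x=\Psi_x$ for all $x$. Finally, $f_\vb$ acts on the good prefixes of each eigenray as a power of $f$.
\end{proof}

\section{Local systems}\label{s:local}

In this section we allow finitely many {\em hairs} to be attached to $G$. A hair is an edge that joins a principal vertex to a new vertex of valence one. The new vertex is added to $V$, and each $f_\vb$ is extended by the identity. Hairs are Nielsen paths, so Proposition~\ref{fixed} remains true.

\begin{definition}
Let $U\subset L$ be a subgroup that contains $\vI$. Two almost invariant subgraphs $X_s$ and $X_t$ are in the same {\em block} if $a_s=a_t$ on $U$. For a block $B$ write $a_B$ for this common form. An atom or a family {\em belongs to} $B$ if its weight agrees with $a_B$ on $U$. Let $\Pi_B\subset\Pi$ be the subgroupoid generated by $\Pi_0$ and the atoms that belong to $B$.
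\end{definition}

Thus $\Pi_B$ is finitely generated and $f$-invariant, and $f_\vb$ acts on it as $f^{b_B}$ for $\vb\in U$.

\begin{lemma}\label{canonical}
$\Pi_B$ is the set of paths fixed by $K_B=\{\vb\in U:b_B=0\}$. The elements of $\Pi_B$ in $G_j$ are generated by the Nielsen paths in $G_j$ and the atoms of $B$ in $G_j$. Every non-Nielsen term in the QE-splitting of a completely split element of $\Pi_B$ has weight $a_B$ on $U$.
\end{lemma}

\begin{proof}
There are finitely many weights, so we can choose $\vb\in K_B$ such that each weight that vanishes at $\vb$ vanishes on $K_B$. For every $\va\in U$ we have $\va-a_B\vI\in K_B$. Hence a non-zero weight vanishes on $K_B$ if and only if it agrees with $a_B$ on $U$. Now apply Proposition~\ref{fixed}.
\end{proof}

\begin{lemma}[Gluing]\label{glue}
Let $r_0$ be an automorphism of $\Pi_0$ and, for each block $B$, let $r_B$ be an automorphism of $\Pi_B$ that restricts to $r_0$. These extend to an automorphism of $\Pi$, which is then unique, if and only if
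\begin{equation}\label{triangle}
r_B(E_i\bar E_l)=r_{B'}(E_i)\,r_{B''}(E_l)^{-1}
\end{equation}
whenever the family $E_iw^*\bar E_l$ belongs to $B$, $E_i$ belongs to $B'$ and $E_l$ belongs to $B''$.
\end{lemma}

\begin{proof}
Necessity and uniqueness are clear. Since the $X_s$ and the fixed edges meet only in $V$, there is an endomorphism $r$ of $\Pi$ that agrees with $r_0$ on fixed edges and with $r_B$ on the paths in each $X_s\subset B$. By \eqref{triangle}, it agrees with $r_B$ on the paths $E_i\bar E_l$ that belong to $B$.

We show by induction on height that $r$ agrees with $r_0$ on each indivisible Nielsen path $\rho$. Let $B$ be the block that contains the top stratum of $\rho$. It suffices to write $\rho$ as a product of elements of $\Pi_B$ on which $r$ and $r_B$ are known to agree. If $\rho=Ew^p\bar E$ this is immediate. If $\rho$ has EG height then, by (C2) and \eqref{pieces}, it is a product of paths in one $X_s\subset B$, lower Nielsen paths, and lower QE paths that belong to $B$. The last of these are handled by the identity
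$$E_iw^p\bar E_l=(E_iw^p\bar E_i)(E_i\bar E_l).$$
This completes the induction. The same identity now shows that $r$ agrees with $r_B$ on all of $\Pi_B$.

It follows that $r$ is surjective and is bijective on objects. Since $F_n$ is Hopfian, $r$ is an automorphism.
\end{proof}

A {\em local system} $\cS$ for $f$ consists of a choice of hairs, a subgroup $U$ as above, and
\begin{itemize}
\item a finite abelian group $S_0$ of automorphisms of $\Pi_0$;
\item for each block $B$, an abelian group $S_B$ of automorphisms of $\Pi_B$ that contains $\langle f|\Pi_B\rangle$ with finite index, and whose elements restrict on $\Pi_0$ to elements of $S_0$.
\end{itemize}
Consider the tuples in $S_0\times\prod_BS_B$ that agree on $\Pi_0$ and satisfy \eqref{triangle}. By Lemma~\ref{glue} they form a group of automorphisms of $\Pi$. Define $\D(f,\cS)$ to be its image in $\Out(F_n)$. If there are no hairs, $U=L$, $S_0$ is trivial and $S_B=\langle f|\Pi_B\rangle$, then \eqref{triangle} reduces to the relations that define $L$, and $\D(f,\cS)=\D(f)$.

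\begin{thm}\label{exact}
A subgroup $A$ of $\Out(F_n)$ is abelian if and only if it is contained in some $\D(f,\cS)$. If $A$ is abelian then $f$ can be taken to be any CT for any generic element of $A_R$.
\end{thm}

\begin{proof}
Each $\D(f,\cS)$ is abelian by construction. Conversely, let $A$ be abelian, let $\phi$ be generic in $A_R$ and let $f$ be a CT for $\phi$. By (D3), $A_1=A\cap\D(f)$ has finite index in $A$. Let $U=\{\vb\in L:\phi_\vb\in A_1\}$. We first attach hairs so that the action of $A_1\cong U$ on $\Pi$ extends to $A$.

Let $\hat A_1\subset\hat A$ be the preimages of $A_1\subset A$ in $\Aut(F_n)$. The group $\hat A_1$ acts on $\ti V$ through the lifts of the $f_\vb$. By Lemma~\ref{dictionary}, the stabilizer of $x\in\ti V$ consists of the elements of $\hat A_1$ that fix $\Fix_N(\hat\Phi_x)$ pointwise. Form the induced $\hat A$-set
$$\Omega=\hat A\times_{\hat A_1}\ti V\ \supset\ \ti V .$$
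The group $F_n$ of inner automorphisms acts freely on $\Omega$ with finitely many orbits.

Consider $\omega=\Theta x\in\Omega$, where $\Theta\in\hat A$ and $x\in\ti V$. Since $A$ commutes with $\phi$, the automorphism $\Theta\Phi_x\Theta^{-1}$ is principal for $\phi$. It therefore equals $\Phi_y$ for some $y\in\ti V$, and $\hat\Theta$ carries $\Fix_N(\hat\Phi_x)$ to $\Fix_N(\hat\Phi_y)$. As $\hat A_1$ is normal in $\hat A$, the points $\omega$ and $y$ have the same stabilizer in $\hat A_1$.

For each $F_n$-orbit in $\Omega\setminus\ti V$, choose such an $\omega$ and $y$, and attach a hair at the image of $y$ in $G$. Identify $\omega$ with the tip of the lift of that hair at $y$, and extend the identification equivariantly. This identifies $\Omega$ with the enlarged set $\ti V$. Because the stabilizers agree, the identification is $\hat A_1$-equivariant. The enlarged groupoid is $\Pi=(\Omega\times\Omega)/F_n$. So $A$ acts on $\Pi$, each element inducing itself in $\Out(F_n)$, and $\phi_\vb$ acts as $f_\vb$ for $\vb\in U$.

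The action of $A$ commutes with that of $U$. It therefore preserves $\Pi_0$ and, by Lemma~\ref{canonical}, each $\Pi_B$. Let $S_0$ and $S_B$ be the groups of restrictions. The finite index subgroup $A_1$ acts trivially on $\Pi_0$ and acts on $\Pi_B$ by powers of $f$. Thus we have defined a local system $\cS$, and $A\subset\D(f,\cS)$.
\end{proof}

\section{Local roots}\label{s:roots}

From now on there are no hairs. Fix $U$ and a block $B$, and let $\Pi^j$ be the set of elements of $\Pi_B$ that lie in $G_j$. Let $\cG_B$ be the group of automorphisms of $\Pi_B$ that commute with $f$, fix all Nielsen paths, and fix the eigenray $R_E$ for every $E$ in $B$ that has one.

\begin{definition}
An element $r\in\cG_B$ is a {\em local root} with {\em exponent} $p/q$ if $r^q=f^p$ on $\Pi_B$, where $q\ge1$.
\end{definition}

We study $r\in\cG_B$ one stratum at a time. By Lemma~\ref{canonical}, $\Pi^j$ is generated by $\Pi^{j-1}$, Nielsen paths, and atoms of $B$ of height $j$. There are three kinds of atoms to consider.

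\paragraph{Linear edges and QE paths}
Suppose that a linear edge $E$ belongs to $B$. Since $r$ fixes $w$ and $Ew\bar E$, the loop $\bar E\,r(E)$ commutes with $w$. Hence $rE=Ew^t$ for some $t\in\Z$. In the same way, $r(E_i\bar E_l)=E_iw^t\bar E_l$ for each family that belongs to $B$. Each of these {\em twist coordinates} $t$ is a homomorphism $\cG_B\to\Z$.

\paragraph{Non-linear NEG edges}

\begin{lemma}\label{neg}
Suppose that $H_j$ is a non-linear edge $E$ of $B$ with $fE=E\cdot u$, and that $r\in\cG_B$ preserves $\Pi^{j-1}$. Then $rE=Eu'$, where $u'$ is the unique loop in $G_{j-1}$ that satisfies
\begin{equation}\label{twisted}
u'\,r(u)=u\,f(u').
\end{equation}
\end{lemma}

\begin{proof}
Write $f^kE=Eu_k$, so that $u_k\in\Pi^{j-1}$. Lift $E$, $rE$ and $R_E$ to start at the same point. The paths $r(u_k)$ then lie in the component of the preimage of $G_{j-1}$ that contains the endpoint of $rE$, and their endpoints converge to the end of $R_E$. That end is in the boundary of the component that contains the endpoint of $E$. Distinct components have disjoint boundaries, so $rE=Eu'$ with $u'\subset G_{j-1}$.

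Equation \eqref{twisted} says that $rfE=frE$. If $u''$ is another solution then $Eu'\bar u''\bar E$ is a Nielsen path. By (C2) no Nielsen path has height $j$, so $u'=u''$.
\end{proof}

\paragraph{EG strata}
Suppose that $H_j\subset B$ is EG with Perron--Frobenius eigenvalue $\lambda$. Give the edges of $H_j$ their Perron--Frobenius lengths and give lower edges length zero. Write $|\sigma|_j$ for the resulting length of $\sigma\subset G_j$, and let $\epsilon$ be the greatest length of an edge. As in \cite{GJLL}, put
$$\ell(\sigma)=\lim_{k\to\infty}\lambda^{-k}|f^k\sigma|_j,\qquad d(x,y)=\ell([x,y]).$$
Then $d$ is a pseudo-metric on the vertices of each component of the preimage of $G_j$. We have $\ell\le|\cdot|_j$, with equality on $j$-legal paths, and in particular on subpaths of the eigenrays of $H_j$.

Let $C_f$ be a bounded cancellation constant for $f$, measured in $|\cdot|_j$, and let $\kappa=C_f/(\lambda-1)$. If $q\in[x,y]$ then, by induction on $k$, the vertex $\ti f^kq$ is within $\kappa\lambda^k$ of $[\ti f^kx,\ti f^ky]$. Hence $d(x,q)\le d(x,y)+\kappa$. In a tree, $[x,x']\subset[x,y]\cup[y,y']\cup[y',x']$, so we obtain:
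\begin{equation}\label{thin}
\parbox{.82\textwidth}{If $q\in[x,x']$ satisfies $d(x,q)>d(x,y)+\kappa$ and $d(x',q)>d(x',y')+\kappa$, then $q\in[y,y']$.}
\end{equation}

Fix an eigenray $R=R_E$ of $H_j$ and a good prefix $\delta$ that is followed in $R$ by $E$ or ends with $\bar E$, and satisfies $|\delta|_j>2\kappa+11\epsilon$. A {\em return} is a good prefix $\gamma$ of an eigenray $R'$ of $H_j$ such that $\gamma\delta$ tightens to a good prefix of $R'$. Thus $R'$ runs along $\delta$, in one direction or the other, from the endpoint of $\gamma$.

\begin{lemma}\label{returns}
$\Pi^j$ is generated by $\Pi^{j-1}$, the Nielsen paths in $G_j$, and finitely many returns. Such a set of returns can be found algorithmically.
\end{lemma}

\begin{proof}
Let $\Xi$ be generated by $\Pi^{j-1}$, the Nielsen paths in $G_j$, and all returns. We show that if $\gamma\in\Pi^j$ then $f^k\gamma\in\Xi$ for all large $k$. Since $\Pi^j$ is finitely generated and $f\Pi^j=\Pi^j$, this gives $\Xi=\Pi^j$. Finitely many returns then suffice, and they can be found by enumeration and folding.

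Say that two points of $\ti V$ are equivalent if the path between them is in $\Xi$. Let $\delta'$ be $\delta$ followed by the next edge of $R$. A {\em marker} of a segment in $\ti G$ is the initial vertex of a lift of $\delta'$ that is contained in the segment, in either direction. If the segment lies in a lift of an eigenray of $H_j$, then all of its markers are equivalent to the origin of that lift, by the definition of a return. For an edge $e$ of $H_j$ and large $k$, the path $f^ke$ occurs in $R$ and contains $\delta'$ or its reverse. So each lift of $f^ke$ determines one equivalence class, that of its markers.

After iterating, $\gamma$ splits as $\sigma_1\cdots\sigma_m$, with legal turns between the pieces, where each $\sigma_i$ is an edge of $H_j$, a Nielsen path of height $j$, or a maximal subpath in $G_{j-1}$. Lift $\gamma$ and let $k$ be large. If $\sigma_i$ is not an edge of $H_j$ then $f^k\sigma_i$ has principal endpoints by (C1), and it lies in $\Xi$ by Lemma~\ref{canonical}. It remains to consider an endpoint $z$ of a piece $\sigma_i$ that is an edge of $H_j$.

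Suppose first that $\ti f^kz$ is principal for large $k$. The direction of $\sigma_i$ at $z$ is then eventually mapped to a fixed direction in $H_j$. So $f^k\sigma_i$, read from $\ti f^kz$, begins with a long segment of an eigenray, and its markers are equivalent to $\ti f^kz$.

Otherwise $z$ lies between two pieces that are edges of $H_j$, and it is eventually mapped to a lift of a periodic non-principal vertex. By (C1), the legal turn at $z$ is eventually mapped to the turn formed by the two periodic directions at that vertex. The ray $R$ passes through this vertex by a legal turn, and so, being invariant, it also crosses the periodic turn. Hence for large $k$ the images of the two pieces contain long segments, adjacent to $\ti f^kz$, whose union lies in one lift of $R$. Their markers are therefore equivalent.

It follows that the endpoints of the lift of $f^k\gamma$ are equivalent.
\end{proof}

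\begin{lemma}\label{eg}
Suppose that every element of $\cG_B$ preserves $\Pi^{j-1}$. Then the following hold for $r\in\cG_B$.
\begin{enumerate}
\item $r$ preserves $\Pi^j$.
\item There is a homomorphism $\mu_j:\cG_B\to\mathbb R_{>0}$ with $\ell(r\gamma)=\mu_j(r)\ell(\gamma)$ for all $\gamma\in\Pi^j$.
\item If $\mu_j(r)=1$ then $r$ fixes every return.
\item For each return $\gamma$ there is a computable finite set that contains $r\gamma$ whenever $1\le\mu_j(r)\le\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Throughout, a return $\gamma$ of $R'$ and its images are lifted to start at the origin of a fixed lift of $R'$. For a lift $y$ of the origin of $R$, let $R_y$ be the lift of $R$ that starts at $y$.

(1) Let $y_k$ and $y_k'$ be the endpoints of $rf^k\gamma$ and $rf^k(\gamma\delta)$. By \eqref{track}, both are within a bounded distance of $R'$, and $[y_k,y_k']$, which is a lift of $rf^k\delta$, lies in $R_{y_k}$ except for a bounded terminal segment. Its length tends to infinity, so $R'$ meets $R_{y_k}$ for large $k$. Hence $f^kr\gamma=rf^k\gamma$ lies in $G_j$, and so does $r\gamma$. By Lemma~\ref{returns}, $r\Pi^j\subset\Pi^j$, and the same holds for $r^{-1}$.

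(2) Let $\Pi^+$ be the groupoid generated by $\Pi^j$ and the edges of $B$ in $G_j$, with the non-principal vertices of these edges as additional objects. Choose a forest in these edges that joins each new object to one principal vertex. Extend $r$ to an automorphism of $\Pi^+$ that fixes the forest.

If $\eta\in\Pi^+$ lies in $G_{j-1}$ then $|r\eta|_j$ is bounded independently of $\eta$. Indeed, either $\eta$ is one of the finitely many paths in zero strata, or it differs from an element of $\Pi^{j-1}$ by a bounded path at each end.

For an edge $e$ of $H_j$ put $x_k(e)=|rf^ke|_j$. The path $fe$ splits into edges of $H_j$ and lower paths, all of which are in $\Pi^+$ by \eqref{pieces}. Bounded cancellation gives $x_{k+1}=Nx_k+O(1)$, where $N$ is the transition matrix of $H_j$. Since $N$ is primitive, $\lambda^{-k}x_k$ converges to a multiple of the Perron--Frobenius eigenvector. That is, $\lambda^{-k}x_k(e)\to\mu|e|_j$ for some $\mu\ge0$ that does not depend on $e$.

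By Lemma~\ref{canonical}, any $\gamma\in\Pi^j$ has an iterate that splits into edges of $H_j$, Nielsen paths and lower paths, all in $\Pi^+$. Therefore
$$\ell(r\gamma)=\lim\lambda^{-k}|rf^k\gamma|_j=\mu\,\ell(\gamma).$$
As $r$ is invertible on $\Pi^j$ we have $\mu>0$, and $\mu$ is clearly multiplicative in $r$.

(3) Let $\sigma$ be a good prefix of an eigenray of $H_j$. The paths $f^k\sigma$ and $f^kr\sigma$ follow that ray, up to a bounded error, for lengths $\lambda^k|\sigma|_j+o(\lambda^k)$. So lifts of $\sigma$ and $r\sigma$ with a common origin have endpoints at $d$-distance zero.

Let $x$ and $x'$ be the endpoints of $\gamma$ and $\gamma\delta$. Since $r$ fixes objects, the endpoint of $r\gamma$ is $gx$ for some $g\in F_n$. Applying the previous paragraph to $\gamma$, $\gamma\delta$ and $\delta$ gives $d(x,gx)=d(x',gx')=0$. Choose an $H_j$-edge $\ti e$ of $[x,x']$ whose endpoints are farther than $\kappa$ from both $x$ and $x'$. By \eqref{thin} it lies in $[gx,gx']$. Then $g^{-1}\ti e$ is an $H_j$-edge of $[x,x']$ at the same distance from $x$ as $\ti e$. So $g^{-1}\ti e=\ti e$, whence $g=1$ and $r\gamma=\gamma$.

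(4) If $\sigma$ is a good prefix of an eigenray of $H_j$, then the endpoint of $r\sigma$ is within $d$-distance $2\epsilon$ of a vertex of that ray. Indeed, by \eqref{track} the endpoint of $f^kr\sigma$ is within $C$ edges of the $f^k$-image of some term of the ray. Its distance to the initial vertex of that image is thus at most $C\epsilon+\lambda^k\epsilon$, and we divide by $\lambda^k$ for large $k$.

Let $y$ and $y'$ be the endpoints of $r\gamma$ and $r(\gamma\delta)$. Choose vertices $a,a'\in R'$ within $2\epsilon$ of $y,y'$ respectively, and a vertex $b\in R_y$ within $2\epsilon$ of $y'$. By (2),
$$d(a,a')\ge|\delta|_j-4\epsilon>2\kappa+7\epsilon .$$
So some vertex $q\in[a,a']$ satisfies $d(a,q)>2\epsilon+\kappa$ and $d(a',q)>4\epsilon+\kappa$. By \eqref{thin}, $q\in[y,b]$.

Thus $r\gamma=\alpha\bar\beta$, where $\alpha$ and $\beta$ are the initial segments of $R'$ and $R_y$ that end at $q$. By (2), both have length at most $\lambda(|\gamma|_j+|\delta|_j)+2\epsilon$. There are finitely many such segments, and they can be listed.
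\end{proof}

\begin{prop}\label{roots}
The group $\cG_B$ is abelian and torsion free. The local roots form an infinite cyclic group, with a generator $r_B$ of exponent $1/m_B$ for some positive integer $m_B$. Both $r_B$ and $m_B$ can be computed from $f$ and $U$.
\end{prop}

\begin{proof}
By induction on $j$, the preceding results show that $\cG_B$ preserves each $\Pi^j$. They also show that an element is trivial if all of its twist coordinates vanish and all of its $\mu_j$ equal one. So $\cG_B$ embeds in a product of copies of $\Z$ and $\mathbb R_{>0}$. Since $f|\Pi_B$ is non-trivial, the exponent is an injective homomorphism from the group of local roots to $\Q$.

Let $r$ be a local root with exponent in $[0,1]$. Each twist coordinate of $r$ lies between zero and that of $f$, and $1\le\mu_j(r)\le\mu_j(f)$. Working up the filtration, we make a finite list of candidates for the values of $r$ on a finite generating set of $\Pi^j$.
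\begin{itemize}
\item For linear edges and QE paths, use the bounds on the twist coordinates.
\item For EG strata, use Lemmas~\ref{returns} and \ref{eg}(4).
\item For a non-linear NEG edge, each candidate on $\Pi^{j-1}$ gives a value for $r(u)$. Then \eqref{twisted} has at most one solution. Finding it is an instance of the twisted conjugacy problem in a free group, which is solvable by \cite[Theorem 1.5]{BMMV} and \cite{BM}.
\end{itemize}
Let $N$ be the length of the final list. There are at most $N$ exponents in $[0,1]$, so the group of exponents is $\frac1{m_B}\Z$ for some $m_B\le N$.

It remains to recognize $r_B$ in the list. By folding we can decide whether a candidate defines an automorphism $r$ of $\Pi_B$ that fixes $\Pi_0$, and whether $r^q=f$ for some $q\le N$. We can also decide whether such an $r$ fixes an eigenray $R_E$. If it does not, then some good prefix violates \eqref{track} for the computable bounded cancellation constant of $r$. On the other hand, fix a non-trivial good prefix $\sigma$. If $r$ fixes $R_E$ then for large $k$ the path $f^kr\sigma=rf^k\sigma$ is completely split and shares a long initial segment with $R_E$, so by (C2) its first term is $E$. Conversely, if $f^kr\sigma$ is completely split with first term $E$, then $rf^{k+i}\sigma$ begins with $f^iE$ for all $i$, and $r$ fixes $R_E$. We run the two searches in parallel.

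Among the candidates that pass these tests, $r_B$ is the one with the largest $q$.
\end{proof}

\section{$\bD(\phi)$}\label{s:saturated}

Take $U=L$. For $X_s$ in the block $B$ put $m_s=m_B$, and define
$$\bar L=\{\va\in L\otimes\Q:\ m_sa_s\in\Z\ \text{ for all }s\}.$$
For $\va\in\bar L$, consider on each $\Pi_B$ the local root $r_B^{m_Ba_B}$ of exponent $a_B$. It sends a linear edge $E_i\subset X_s$ of $B$ to $E_iw^{a_sd_i}$. It sends a path $E_i\bar E_l$ that belongs to $B$ to $E_iw^{a_B(d_i-d_l)}\bar E_l$. So \eqref{triangle} is the equation $a_B=\chi_{il}(\va)$, which holds on $L\otimes\Q$ because the family belongs to $B$.

By Lemma~\ref{glue}, these local roots define an automorphism $f_\va$ of $\Pi$, and hence an element $\phi_\va\in\Out(F_n)$. This agrees with the earlier notation when $\va\in L$. Let
$$\bD(f)=\{\phi_\va:\va\in\bar L\}.$$

\begin{prop}\label{intrinsic}
$\bD(f)$ is the set of elements of $\cZ(\phi)$ that commute with $\phi$ and have an iterate in $\D(f)$.
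\end{prop}

\begin{proof}
If $\phi$ is trivial then so is $\cZ(\phi)$, so assume that it is not. Each $f_\va$ with $\va\in\bar L$ fixes all Nielsen paths and eigenrays, commutes with $f$, and has a power $f_{k\va}$ with $k\va\in L$. Lemma~\ref{dictionary} gives one inclusion.

Conversely, suppose that $\psi\in\cZ(\phi)$ commutes with $\phi$ and that $\psi^k=\phi_\vb$ with $\vb\in L$ and $k\ge1$. Let $r$ be the automorphism of $\Pi$ given by Lemma~\ref{dictionary}. It commutes with $f$, and $r^k=f_\vb$.

For the subgroup $U=\Z\vI$ there is a single block, and its groupoid is $\Pi$. The corresponding group $\cG_B$ contains $r$ and all $f_\va$ with $\va\in L$, and it is abelian by Proposition~\ref{roots}. So $r$ commutes with the action of $L$.

Now return to $U=L$. By Lemma~\ref{canonical}, $r$ preserves each $\Pi_B$, and its restriction is a local root of exponent $b_B/k$. Thus $\vb/k\in\bar L$ and $r=f_{\vb/k}$.
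\end{proof}

\begin{thm}\label{saturated}
Let $f$ be a CT for a rotationless $\phi$. The map $\va\mapsto\phi_\va$ is an isomorphism $\bar L\to\bD(f)$, and both $\bar L$ and this map are computable from $f$. The group $\bD(\phi):=\bD(f)$ does not depend on $f$, and it contains every rotationless element that has an iterate in $\D(f)$. In particular, if $A$ is a rotationless abelian subgroup and $\phi$ is generic in $A$, then $A\subset\bD(\phi)$.
\end{thm}

\begin{proof}
The map is a homomorphism by the uniqueness in Lemma~\ref{glue}. It is injective because $\bar L$ is torsion free and the map is injective on the finite index subgroup $L$. Computability follows from Proposition~\ref{roots}. By (D2), the commensurability class of $\D(f)$ does not depend on $f$. By Proposition~\ref{intrinsic}, neither does $\bD(f)$.

Suppose that $\psi$ is rotationless and has an iterate in $\D(f)$. Then $\psi^k\in\A(\phi)$ for some $k\ge1$. Let $\Phi\in\PA^\pm(\phi)$. By (D2), some element of $\PA^\pm(\psi^k)$ fixes $\Fix(\hat\Phi)$ pointwise. Since $\psi$ is rotationless, this element is $\Psi^k$ for some $\Psi\in\PA^\pm(\psi)$ with $\Fix(\hat\Psi)=\Per(\hat\Psi)$. So $\Psi$ fixes $\Fix(\hat\Phi)$ pointwise. Hence $\psi\in\cZ(\phi)$, and $\psi$ commutes with $\phi$ by (D2). Proposition~\ref{intrinsic} gives $\psi\in\bD(\phi)$.

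The last statement now follows from (D3).
\end{proof}

\section{The index}\label{s:index}

We finish by comparing $\bD(\phi)$ and $\D(f)$ as approximations to an arbitrary abelian subgroup.

\begin{cor}\label{index}
If $A\subset\Out(F_n)$ is abelian and $\phi$ is generic in $A_R$, then $[A:A\cap\bD(\phi)]\le1458^{n-1}$. There are abelian subgroups for which the index is $2^n$ for every rotationless $\phi$.
\end{cor}

\begin{proof}
For the second statement take $A\cong(\Z/2)^n$, generated by the inversions of the elements of a basis, and recall that $\bD(\phi)$ is torsion free.

For the first, Proposition~\ref{intrinsic} and (D3) show that $A\cap\bD(\phi)=A\cap\cZ(\phi)$. We use two actions of $A$.

The first is on the set of $F_n$-orbits of ends of eigenrays, which has at most $15(n-1)$ elements \cite[Section 3]{FH18}. An abelian permutation group acts regularly on each orbit, modulo the kernel on that orbit. Since $k\le3^{k/3}$ for all positive integers $k$, the image of $A$ has order at most $3^{5(n-1)}$.

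The second is on $H=\bigoplus H_1(\Fix(\Phi))$, where $\Phi$ runs over $\PA(\phi)$ modulo conjugation by inner automorphisms. Let $a(\Phi)$ be the number of $\Fix(\Phi)$-orbits of attractors outside $\partial\Fix(\Phi)$. The index theorem of \cite{GJLL} says that
$$\sum\max\{0,\ \operatorname{rank}\Fix(\Phi)+\tfrac12a(\Phi)-1\}\le n-1 .$$
A principal automorphism with cyclic fixed subgroup has $a(\Phi)\ge1$, so $H$ has rank at most $2(n-1)$. The image of $A$ in $\mathrm{GL}(H)$ is finite and abelian. On an irreducible summand of $H\otimes\Q$ of dimension $k$, it acts through a cyclic group whose order has Euler totient $k$, and that order is at most $6^{k/2}$. So the image has order at most $6^{n-1}$.

Since $3^5\cdot6=1458$, it suffices to show that an element $\psi$ that is trivial in both actions lies in $\cZ(\phi)$. Choose $k\ge1$ with $\psi^k\in\cZ(\phi)$, and let $\Phi\in\PA(\phi)$. Either $\Fix(\Phi)$ is non-trivial or $\Phi$ has an attractor, and an attractor determines $\Phi$. So $\psi$ preserves the class of $\Phi$ and has a representative $\Psi$ that commutes with $\Phi$. For each attractor $P$ we have $\hat\Psi P=gP$ for some $g\in\Fix(\Phi)$.

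The outer automorphism of $\Fix(\Phi)$ induced by $\Psi$ has finite order and is trivial on homology, so it is trivial \cite{BT}. We may therefore choose $\Psi$ to be the identity on $\Fix(\Phi)$. If $\Fix(\Phi)$ has rank at most one, we may also choose it to fix one attractor. In either case $\Psi^k$ must be the representative of $\psi^k$ that fixes $\Fix_N(\hat\Phi)$ pointwise. If $\hat\Psi P=gP$ as above then $P=\hat\Psi^kP=g^kP$, so $g=1$. Thus $\Psi$ fixes $\Fix_N(\hat\Phi)$ pointwise.
\end{proof}

\begin{prop}\label{unbounded}
For each $c\ge2$ there is an abelian subgroup $A$ of $\Out(F_4)$ such that $[A:A\cap\D(g)]\ge c/2$ for every CT $g$ that represents a rotationless element of $\Out(F_4)$.
\end{prop}

\begin{proof}
Let $G$ have vertices $v,v_1,v_2$, loops $w$ and $E_3$ at $v$, edges $E_1$ and $E_2$ from $v_1$ to $v$, an edge $E_4$ from $v_2$ to $v_1$, and an edge $E_5$ from $v_2$ to $v$. Filter $G$ by adding the edges in the order $w,E_3,E_1,E_2,E_4,E_5$. Define $f$ to fix $w$ and by
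$$E_1\mapsto E_1w^{c+1},\quad E_2\mapsto E_2w,\quad E_3\mapsto E_3w^c,\quad E_4\mapsto E_4E_1\bar E_2,\quad E_5\mapsto E_5E_3 .$$
Its inverse $f'$ negates the three exponents, and satisfies $f'E_4=E_4E_2w^c\bar E_1$ and $f'E_5=E_5w^c\bar E_3$.

Both $f$ and $f'$ are CTs. The only point that is not immediate is that no Nielsen path crosses $E_4$ or $E_5$. Such a path would split at $v_2$ into Nielsen paths of the form $E_i\sigma$, $\sigma\bar E_l$ or $E_i\sigma\bar E_l$, with $i,l\in\{4,5\}$ and $\sigma\subset G_4$. The number of linear edges in $f^k\sigma$ is bounded, while the number in $f^kE_i$ is not. This excludes the first two forms. In the third it forces lifts of $R_{E_i}$ and $R_{E_l}$ with distinct origins to have a common end. That is impossible, since the two rays cross different edges and neither is eventually periodic. The argument for $f'$ is the same. As there are no EG strata, the element $\alpha$ represented by $f$ is rotationless by \cite[Lemma 3.3]{FH09}. Let $A=\bD(\alpha)$.

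\smallskip\noindent{\em Coordinates on $A$.}
Let $r$ be the automorphism of $\Pi$ corresponding to an element of $\cZ(\alpha)$. As in section~\ref{s:roots}, $rE_i=E_iw^{t_i}$ for $i=1,2,3$, and $rE_4$ and $rE_5$ are $E_4$ and $E_5$ followed by paths in $G_4$. These paths are determined by $(t_1,t_2,t_3)$, because $r$ fixes the rays
$$E_4\cdot E_1\bar E_2\cdot E_1w^c\bar E_2\cdot E_1w^{2c}\bar E_2\cdots,\qquad E_5\cdot E_3\cdot E_3w^c\cdot E_3w^{2c}\cdots,$$
which are not eventually periodic. Comparing the tails of these rays with their images shows that
\begin{equation}\label{cong}
c\mid t_1-t_2\quad\text{and}\quad c\mid t_3 .
\end{equation}

The almost invariant subgraphs are $\{E_1\}$, $\{E_2\}$, $\{E_3,E_5\}$ and $\{E_4\}$, with the single relation $ca_4=(c+1)a_1-a_2$. The map $E_1\mapsto E_1w$ defines a local root of exponent $1/(c+1)$ on the first block. So every triple that satisfies \eqref{cong} is realized by the vector
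$$\va=\Big(\frac{t_1}{c+1},\ t_2,\ \frac{t_3}c,\ \frac{t_1-t_2}c\Big)\in\bar L .$$
Thus $A=\cZ(\alpha)$, and $(t_1,t_2,t_3)$ identifies this group with the lattice \eqref{cong}. Put $t_0=0$.

Now let $g$ be a CT for a rotationless $\phi$, and put $A_1=A\cap\D(g)$. We may assume that $A_1$ has finite index in $A$, so that $\alpha^k\in A_1$ for some $k\ge1$.

\smallskip\noindent{\em The element $\phi$ lies in $A$.}
Since $\phi$ commutes with $\alpha^k$, it preserves the unique axis of $\alpha^k$ and permutes the three classes of principal automorphisms, which correspond to $v$, $v_1$ and $v_2$.

At $v$ and $v_1$ there are no eigenrays, and the fixed subgroups are $\langle w,E_3w\bar E_3\rangle$ and $\langle E_1w\bar E_1,E_2w\bar E_2\rangle$. In each subgroup, the displayed generators and their inverses represent the only conjugacy classes that are conjugate to $w^{\pm1}$ in $F_4$. So an iterate of $\phi$ acts trivially on the homology of these rank two groups, and hence acts on them by inner automorphisms. At $v_2$ the fixed subgroup is trivial and there are two attractors, which an iterate of $\phi$ has a representative fixing.

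Thus an iterate of $\phi$ lies in $\cZ(\alpha)=A$, and a further iterate lies in $\D(f)$. Theorem~\ref{saturated} gives $\phi\in A$, so $\phi\in A_1$.

\smallskip\noindent{\em The linear edges of $g$.}
Choose lifts of $E_1,E_2,E_3$ that end at a common vertex $x_0$ on the axis of $w$, and let $x_1,x_2,x_3$ be their initial vertices. Define $s_i:A\to\Aut(F_4)$ by $s_i(\psi)=\Psi_{x_i}$. Then $s_i(\psi)=i_w^{t_i(\psi)}s_0(\psi)$, and $s_i(A)$ fixes a rank two subgroup $J_i$ that contains $w$.

Suppose that a representative $\Theta$ of $\alpha^k$ fixes $w$ and a point of $\partial F_4$ other than the ends of $w$. Then $\Theta$ or $\Theta^{-1}$ is principal. By (C4) and (C5) for $f$ and $f'$, we have $\Theta=s_i(\alpha^k)$ and $\Fix(\hat\Theta)=\partial J_i$ for some $i$.

Let $\Phi\in\PA(\phi)$ fix $w$. By Lemma~\ref{dictionary} for $g$, each element of $A_1$ has a representative that fixes $\Fix_N(\hat\Phi)$ pointwise. Applying the previous paragraph to this representative of $\alpha^k$ gives $\Fix_N(\hat\Phi)\subset\partial J_i$ for some $i$. So these representatives are given by $s_i$, and in particular $\Phi=s_i(\phi)$.

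Conversely, each $s_i(\phi)$ is principal, and the representatives associated to it are given by $s_i$, since they fix $\partial J_i$. The four maps $s_i$ are distinct on $A_1$. Hence the $s_i(\phi)$ are distinct, and they are exactly the principal automorphisms for $\phi$ that fix $w$.

By (C5) for $g$, one of them, say $s_h(\phi)$, is the base automorphism. For each $i\ne h$ there is a linear edge of $g$ whose exponent, up to sign, is $(t_i-t_h)(\phi)$. An element of $\D(g)$ multiplies this exponent by an integer. Therefore
\begin{equation}\label{div}
(t_i-t_h)(A_1)\subset(t_i-t_h)(\phi)\,\Z .
\end{equation}

Let $\{i,l\}$ be whichever of $\{1,2\}$ and $\{0,3\}$ does not contain $h$. By \eqref{cong}, $(t_i-t_l)(\phi)$ is a multiple of $c$, and it is non-zero because $s_i(\phi)\ne s_l(\phi)$. After exchanging $i$ and $l$ if necessary, $|(t_i-t_h)(\phi)|\ge c/2$. On the other hand, $t_i-t_h$ maps $A$ onto $\Z$, since it takes the value $\pm1$ at $(1,1,0)$. Now \eqref{div} gives $[A:A_1]\ge c/2$.
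\end{proof}

\end{document}
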